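# Conjunctive Boolean networks on arbitrary digraphs: sharp convergence time, fast computation of the limit, and the set of periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gao and Başar determine the periodic orbit that a weakly connected conjunctive Boolean network enters from a given state, and ask which periods can occur. We strengthen their theorem and answer their question. We replace their convergence time $2^{L-1}N$ by the sharp value $LN$, as a case of a bound for all digraphs. In the setting of their theorem we compute the limit in $O(n\sqrt m\log n)$ operations. We characterize the periods by a condition on walks, and we determine exactly which periods force which others. Finally, we list all periods of an $n$-vertex network in time $\exp(O(\sqrt{n/\log n}))$. This is optimal up to the constant in the exponent, and under the Exponential Time Hypothesis it is optimal even for testing one period.

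## 1. Introduction

### Setting

Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ edges, loops allowed. In the conjunctive Boolean network on $G$, each vertex is updated to the AND of its in-neighbours. We identify a state with its set $X\subseteq V$ of zeros. The update map $f$ then sends $X$ to its out-neighbourhood, so $f^t(X)$ is the set of ends of walks of length $t$ starting in $X$. Walks may have length zero.

A strong component is *cyclic* if it contains a cycle, and its vertices are then called cyclic too. The *loop number* $p_C$ of a cyclic component $C$ is the gcd of its cycle lengths. We write $p(v)=p_C$ for $v\in C$. Let $N$ be the lcm of all loop numbers, an empty lcm being $1$.

A *route* is the sequence of strong components visited by a walk. Let $L+1$ be the largest number of components on a route. Call $G$ *reduced* if every cyclic component is a cycle.

Let $\operatorname{Per}(G)$ be the set of lengths of periodic orbits. Let $\theta(G)$ be the least $t$ such that $f^t(X)$ is periodic for every $X$. Write $\omega(k)$ for the number of distinct primes dividing $k$.

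We use the following classical fact [8, §3.4]. Each cyclic component $C$ has a surjective *phase map* $\varphi:C\to\mathbb Z/p_C$ that increases by $1$ along every edge of $C$. Moreover, there is a least $\tau_C\ge0$ such that for all $u,v\in C$,

$$t\ge\tau_C\ \text{ and }\ t\equiv\varphi(v)-\varphi(u)\pmod{p_C}\quad\Longrightarrow\quad\text{there is a $u$–$v$ walk of length }t. \tag{1}$$

If $C$ is a cycle, then $\tau_C=0$. Also $\sum_Cp_C\le n$.

### Previous results

**The limit orbit.** Chen, Gao and Başar [1, Theorem 1] reduce the asymptotics of $G$ to those of a reduced digraph. Their main theorem [1, Theorem 2] is stated for reduced digraphs with all vertices cyclic. It constructs a map $\Omega$ recursively and shows that $f^{jN'}=\Omega$ for all $j\ge1$, for some multiple $N'$ of $N$. They obtain $N'=2^{L-1}N$.

For general digraphs, the bound $\theta(G)\le(n-1)^2+1$ is classical, as is the use of Frobenius numbers to bound $\theta$; see [6, 7].

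**Computing the limit.** The reduction in [1] costs $O(n+m)$ times the number of cycles of $G$. Standard repeated squaring reaches the limit orbit in $O(M(n)\log n)$ operations, where $M(n)\ge n^2$ is the cost of Boolean matrix multiplication. Sergeev and Schneider [10] compute the ultimate behaviour of the more general max-algebraic matrix powers in $O(n^4\log n)$ operations.

**Periods.** Every period divides $N$, but not every divisor of $N$ is a period. Jarrah, Laubenbacher and Veliz-Cuba [2] count fixed points and bound the number of orbits of each length. Determining the possible periods and their relation to the topology is the first open problem in [1].

Deciding whether $k\in\operatorname{Per}(G)$ is NP-complete for $k$ in binary, by Aracena, Bridoux, Gómez and Salinas [3]. Gavalec and Rote [5] proved a related NP-completeness result for max–min matrices. The case of fixed $k$ was left open in [3]. Drobyshev and Bokov [4] showed in 2026 that it is polynomial, using reachability conditions.

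### New results

Let $\Omega_t(X)$ be the set of ends of walks that start in $X$, contain a cyclic vertex, and have length congruent to $t$ modulo $N$. Put $\Omega=\Omega_0$.

For positive integers $p_0,\dots,p_h$, let $F(p_0,\dots,p_h)$ be the largest multiple of their gcd that is not of the form $\sum z_ip_i$ with all $z_i\ge1$. Suppose a route $\pi$ consists of $e$ non-cyclic vertices and the cyclic components $C_0,\dots,C_h$. Put

$$w(\pi)=e+\sum_{i=0}^h\tau_{C_i}+F(p_{C_0},\dots,p_{C_h}),\qquad T(G)=\max_\pi w(\pi),$$

with $w(\pi)=e$ if $\pi$ has no cyclic component.

**Theorem 1 (sharp convergence time).**

(a) For every digraph $G$, every state $X$ and every $t\ge T(G)$, we have $f^t(X)=\Omega_t(X)$. Hence $\theta(G)\le T(G)$.

(b) Any sequence of cycles and loopless single vertices can be joined, in that order, into a reduced digraph with $\theta(G)=T(G)$.

(c) If $G$ is reduced and all its vertices are cyclic, then $T(G)\le LN$. For all $L,N\ge1$, some such digraph has $\theta(G)=LN$.

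(d) If $G$ is reduced and $n\ge4$, then $T(G)\le\lfloor n^2/4\rfloor$. For every odd $n\ge5$, some reduced digraph has $\theta(G)=\lfloor n^2/4\rfloor$.

By (a), our $\Omega$ extends the map of [1]. By (c), the main theorem of [1] holds with $N'=LN$ for $L\ge1$, and no smaller function of $L$ and $N$ works.

**Theorem 2 (computing the limit).** If every vertex of $G$ is cyclic, then $\Omega(X)$ can be computed in $O(n\sqrt m\log n)$ arithmetic operations. For arbitrary $G$, $O(n(n+m))$ operations suffice.

The first bound does not require $G$ to be reduced. It is near-linear in the input size for dense digraphs. For sparse digraphs it is $O(n^{3/2}\log n)$, which beats repeated squaring even if $M(n)=O(n^2)$. We also show that lowering the exponent $3/2$ would yield a subcubic algorithm for Boolean matrix multiplication.

**Theorem 3 (the periods).** A positive integer $k$ belongs to $\operatorname{Per}(G)$ if and only if there is a set $W$ of cyclic vertices such that

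1. $k$ divides $\operatorname{lcm}\{p(v):v\in W\}$, and
2. no walk from one vertex of $W$ to a different vertex of $W$ has length divisible by $k$.

We call such a set a *witness* for $k$. It can be chosen with $|W|\le\omega(k)$.

Say that a finite nonempty set $K$ of positive integers *forces* $d$ if every weakly connected $G$ with $K\subseteq\operatorname{Per}(G)$ has $d\in\operatorname{Per}(G)$. The next result is an analogue of Sharkovskii's theorem.

**Theorem 4 (forcing).** The set $K$ forces $d$ if and only if some $k\in K$ is a multiple of $d$ and satisfies

$$d=k,\qquad\text{or}\qquad\omega(d)\le1,\qquad\text{or}\qquad\omega(k)\le2 .$$

Moreover, if $k\in\operatorname{Per}(G)$ and $\omega(k)\ge2$, then $k/\ell\in\operatorname{Per}(G)$ for at least two primes $\ell$.

Put $\rho(n)=\sqrt{n/\ln n}$, and write ETH for the Exponential Time Hypothesis.

**Theorem 5 (complexity of the period problem).**

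(a) The whole set $\operatorname{Per}(G)$ can be listed in time $\exp(O(\rho(n)))$.

(b) For some $c>0$ and infinitely many $n$, there are $n$-vertex networks with at least $\exp(c\rho(n))$ periods.

(c) Under ETH, no algorithm decides whether $N\in\operatorname{Per}(G)$ in time $\exp(o(\rho(n)))$.

(d) For a given $k\mid N$, one can decide whether $k\in\operatorname{Per}(G)$ in time $n^{\omega(k)+O(1)}$. This problem is W[1]-hard with parameter $k$. Under ETH it has no algorithm running in time $h(k)\,n^{o(\omega(k))}$, for any computable $h$.

The lower bounds hold for weakly connected reduced digraphs with all vertices cyclic.

I know of no earlier subexponential bound for the problem in (a). A single orbit can have length $\exp((1+o(1))\sqrt{n\ln n})$, the value of Landau's function [3]. So in the worst case, listing all periods is faster than traversing one orbit. Polynomiality for fixed $k$ is due to [4]; part (d) determines the order of growth of the exponent.

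## 2. Proof of Theorem 1

We first recall Brauer's bound [9], with its proof. Put $g_i=\gcd(p_0,\dots,p_i)$. Then

$$0\le F(p_0,\dots,p_h)\le\sum_{i=1}^h\frac{g_{i-1}}{g_i}\,p_i=\sum_{i=1}^h\operatorname{lcm}(g_{i-1},p_i). \tag{2}$$

The lower bound is clear. For the upper bound, let $M$ be a multiple of $g_h$ that exceeds the sum. If $h=0$, then $M$ is a positive multiple of $p_0$. If $h\ge1$, then $p_h/g_h$ is invertible modulo $g_{h-1}/g_h$. So there is $z_h$ with $1\le z_h\le g_{h-1}/g_h$ and $g_{h-1}\mid M-z_hp_h$. Apply induction to $M-z_hp_h$.

**(a)** Let $t\ge T(G)$. A walk of length $t$ with no cyclic vertex would follow a route of weight $t+1$, which is impossible. Hence $f^t(X)\subseteq\Omega_t(X)$.

Conversely, take a $u$–$v$ walk of length $\lambda\equiv t\pmod N$ that contains a cyclic vertex. Let its route $\pi$ have $e$ non-cyclic vertices and cyclic components $C_0,\dots,C_h$. Write $p_i=p_{C_i}$ and $g=\gcd(p_0,\dots,p_h)$. Exactly $h+e$ edges of the walk join different components.

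Let $a_i$ be the least integer that is at least $\tau_{C_i}$ and is congruent modulo $p_i$ to the length of the segment in $C_i$. Then $a_i-p_i\le\tau_{C_i}-1$. By (1), that segment can be replaced by one with the same ends and length $a_i-p_i+z_ip_i$, for any $z_i\ge1$. So there are $u$–$v$ walks of all lengths $B+\sum z_ip_i$ with $z_i\ge1$, where

$$B=h+e+\sum_{i=0}^h(a_i-p_i)\le e-1+\sum_{i=0}^h\tau_{C_i}.$$

We have $B\equiv\lambda\equiv t\pmod g$. Since $t\ge w(\pi)$, we also have $t-B>F(p_0,\dots,p_h)$. Thus $t$ is one of these lengths, and $\Omega_t(X)\subseteq f^t(X)$.

It follows that $f^{t+N}=f^t$ for $t\ge T(G)$. Therefore $\theta(G)\le T(G)$, and every periodic state is fixed by $f^N$.

**(b)** In each cycle choose an entry vertex, and let its predecessor on the cycle be the exit. A single vertex is its own entry and exit. Join each exit to the next entry by one edge.

Take any route $\pi$ of this digraph with $w=w(\pi)\ge1$. Let $u$ be its first entry and $v$ its last exit.

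Suppose $\pi$ contains cycles, of lengths $p_0,\dots,p_h$. The lengths of the $u$–$v$ walks are then exactly

$$h+e+\sum_i(z_ip_i-1)=e-1+\sum_iz_ip_i\qquad(z_i\ge1).$$

By the definition of $F$, the number $w-1$ is not such a length, while $w-1+N$ is. If $\pi$ contains no cycle, then $w-1$ is the only length of a $u$–$v$ walk.

In both cases $f^{w-1}(\{u\})$ is not fixed by $f^N$, so it is not periodic. Hence $\theta(G)\ge w(\pi)$ for every route $\pi$.

**(c)** Here $e=0$, every $\tau_C$ is zero, and $h\le L$. Each term of (2) divides $N$, so $T(G)\le LN$. For equality, apply (b) to $L+1$ cycles of length $N$, for which $F=LN$.

**(d)** A route with at most one cycle has weight $e\le n\le n^2/4$. For any other route, put $p=p_0$ and $q=\max_{i\ge1}p_i$, so that $p+q\le n$. The positive integers $r_i=g_{i-1}/g_i$ have product at most $p$, so $\sum(r_i-1)\le p-1$. By (2),

$$w(\pi)\le e+\sum_{i\ge1}p_i+(p-1)q\le n-1+(p-1)(q-1)\le n-1+\frac{(n-2)^2}4=\frac{n^2}4 .$$

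For odd $n$, apply (b) to two cycles of the coprime lengths $p=(n-1)/2$ and $q=(n+1)/2$. The number $pq$ is not a combination of $p$ and $q$ with positive coefficients. So (2) gives $F(p,q)=pq=\lfloor n^2/4\rfloor$. ∎

**Remark.** The reduced system $H$ of [1] identifies the vertices of equal phase in each cyclic component. Walks in $G$ project to walks in $H$. By (1), walks in $H$ lift to walks in $G$ with the same length modulo $N$ and with any prescribed ends in the corresponding classes. Also $T(H)\le T(G)$. So part (a) also implies [1, Theorem 1], with the explicit starting time $T(G)$.

## 3. The periodic states

This section describes the periodic states as the up-sets of a poset. The description is a form of known facts about Boolean matrices and about fixed points of these networks [2, 7, 15]. We prove the version we need.

Write $u\to_kv$ if some $u$–$v$ walk has length divisible by $k$. This relation is reflexive and transitive.

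**Lemma 6.** For cyclic vertices $u$ and $v$, we have $u\to_kv$ if and only if some $u$–$v$ walk has length divisible by $\gcd(k,p(u),p(v))$.

*Proof.* One direction is immediate. For the other, let the walk have length $\lambda$. By Bézout's identity there are integers $\alpha,\beta$ with $\lambda+\alpha p(u)+\beta p(v)\equiv0\pmod k$. Adding multiples of $k$, we may take $\alpha$ and $\beta$ as large as we like. By (1), we can attach closed walks of lengths $\alpha p(u)$ and $\beta p(v)$ at the two ends. ∎

In particular, if $u$ and $v$ lie in the same cyclic component $C$, then $u\to_kv$ exactly when $\varphi(u)\equiv\varphi(v)\pmod{\gcd(k,p_C)}$. So $\to_k$ induces a partial order on the set $P_k$ of classes

$$(C,s)=\{v\in C:\varphi(v)\equiv s\bmod\gcd(k,p_C)\},\qquad s\in\mathbb Z/\gcd(k,p_C).$$

Write $[v]$ for the class of $v$, so that $[u]\le[v]$ means $u\to_kv$. Define $\sigma(C,s)=(C,s+1)$. Then $\sigma^k$ is the identity on $P_k$.

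The poset $P_k$ can be computed in polynomial time. Indeed, by Lemma 6 each comparison is a reachability question on $V\times\mathbb Z/g$ for some $g\le n$, where the second coordinate records the length modulo $g$.

**Lemma 7.** If $u,v$ are cyclic and some $u$–$v$ walk has length $\lambda$, then $\sigma^\lambda[u]\le[v]$ in $P_k$. The map $\sigma$ is an automorphism of $P_k$.

*Proof.* Choose $j\ge0$ with $j\equiv-\lambda\pmod k$. Prepend a walk of length $j$ inside the component of $u$. It starts in the class $\sigma^{-j}[u]=\sigma^\lambda[u]$, which proves the first claim.

If $[u]\le[v]$, extend a $u$–$v$ walk of length divisible by $k$ by one edge inside the component of $v$. The first claim gives $\sigma[u]\le\sigma[v]$. An order-preserving permutation of finite order is an automorphism. ∎

Put $P=P_N$. For a state $X$ and an up-set $U\subseteq P$, define

$$\Phi(X)=\{[v]:v\text{ cyclic},\ x\to_Nv\text{ for some }x\in X\},$$

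$$Z(U)=\{v\in V:u\to_Nv\text{ for some cyclic }u\text{ with }[u]\in U\}.$$

The set $\Phi(X)$ is an up-set. A cyclic vertex $v$ lies in $Z(U)$ exactly when $[v]\in U$.

**Lemma 8.** We have $\Omega=Z\circ\Phi$ and $\Phi\circ f=\sigma\circ\Phi$. The map $\Phi$ restricts to a bijection from the periodic states onto the up-sets of $P$, with inverse $Z$.

*Proof.* Concatenating walks gives $Z(\Phi(X))\subseteq\Omega(X)$. Conversely, take a walk from $X$ whose length is divisible by $N$ and which contains a cyclic vertex. At that vertex insert a closed walk whose length is a positive multiple of $N$. The new walk can be cut at a cyclic vertex into two walks of lengths divisible by $N$. Hence $\Omega=Z\circ\Phi$.

A class $b$ lies in $\Phi(f(X))$ exactly when some walk from $X$ to $b$ has positive length congruent to $1$ modulo $N$. This is equivalent to $\sigma^{-1}b\in\Phi(X)$. To see this, extend the walk inside its last component, by $N-1$ steps for one implication and by one step for the other.

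By Theorem 1(a), $\Omega=f^{jN}$ for all large $j$. So every value of $\Omega$ is periodic, and every periodic $X$ satisfies $X=Z(\Phi(X))$. Reflexivity and transitivity of $\to_N$ give $\Phi(Z(U))=U$. Finally, $Z(U)=\Omega(Z(U))$ is periodic. ∎

**Lemma 9.** Let $k\mid N$. The action of $f$ on $\{X:f^k(X)=X\}$ is conjugate to the action of $\sigma$ on the antichains of $P_k$.

*Proof.* The elements of $P_k$ correspond to the orbits of $\sigma^k$ on $P$. We have $u\to_kv$ if and only if $\sigma^{jk}[u]\le[v]$ in $P$ for some $j$. One direction is Lemma 7, and the other holds because $k\mid N$.

So the up-sets of $P_k$ correspond to the $\sigma^k$-invariant up-sets of $P$. By Lemma 8, these correspond to the states fixed by $f^k$. Taking minimal elements is a bijection from up-sets to antichains. All these bijections respect the dynamics. ∎

## 4. Proof of Theorem 2

Strong components, loop numbers and phase maps can be found by graph search and gcd computations [11], well within the stated bounds.

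### All vertices cyclic

Here $n\le m\le n^2$. The set $\Phi(X)$ is the up-set generated by the classes that meet $X$, and $\Omega(X)$ is the union of its classes.

By Lemma 7, each edge $uv$ gives the relations

$$\sigma^{t+1}[u]\le\sigma^t[v]\qquad(t\in\mathbb Z). \tag{3}$$

These generate the order of $P$, because a walk $v_0,\dots,v_\lambda$ with $N\mid\lambda$ gives

$$[v_0]\le\sigma^{-1}[v_1]\le\dots\le\sigma^{-\lambda}[v_\lambda]=[v_\lambda].$$

For an edge inside a component, (3) is an equality.

Call $(C,D)$ an *adjacent pair* if $C\ne D$ and some edge goes from $C$ to $D$. For such a pair put $g_{CD}=\gcd(p_C,p_D)$ and

$$S_{CD}=\{\varphi(v)-\varphi(u)-1\bmod g_{CD}\ :\ uv\in E,\ u\in C,\ v\in D\}.$$

By the Chinese remainder theorem, the relations (3) from $C$ to $D$ are exactly the relations $(C,s)\le(D,s')$ with $s'-s\in S_{CD}$ modulo $g_{CD}$. So the sets $U_D=\{s:(D,s)\in\Phi(X)\}$ satisfy

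$$U_D=\varphi(X\cap D)\ \cup\bigcup_{(C,D)\text{ adjacent}}\bigl\{s:\ s\bmod g_{CD}\in(U_C\bmod g_{CD})+S_{CD}\bigr\}. \tag{4}$$

We evaluate (4) in topological order, as follows.

- Once $U_C$ is known, compute its image modulo every divisor of $p_C$.
- For each adjacent pair $(C,D)$, compute the sumset in (4) by one cyclic convolution of length $g_{CD}$. The fast Fourier transform does this in $O(g_{CD}\log n)$ operations.
- For each $D$ and each $g\mid p_D$, collect the incoming sumsets of modulus $g$ in one array of length $g$. Lift that array to $\mathbb Z/p_D$ once, when it is complete.

A loop number has at most $2\sqrt n$ divisors. So all projections and lifts together cost $O(\sqrt n\sum_Cp_C)=O(n^{3/2})$.

It remains to bound $\sum g_{CD}$ over the at most $m$ adjacent pairs. Call $C$ *large* if $p_C>n/\sqrt m$. Pairs with a member that is not large contribute at most $m\cdot n/\sqrt m$. There are at most $\sqrt m$ large components, so pairs of large components contribute at most $\sqrt m\sum_Cp_C$. Hence

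$$\sum g_{CD}\le2n\sqrt m .$$

Forming the sets $S_{CD}$ costs $O(m\log n)$. Both $m$ and $n^{3/2}$ are at most $n\sqrt m$, so the total cost is $O(n\sqrt m\log n)$.

### Arbitrary digraphs

A class $[v]$ lies in $U=\Phi(X)$ exactly when some walk from $X$ to $v$ has length divisible by $p(v)$. This follows from (1), by appending a closed walk at $v$. So one search of $V\times\mathbb Z/p_C$ for each cyclic component $C$ finds $U$. The total cost is $O(n(n+m))$.

Let $Y$ be the union of the classes in $\sigma^{-n}U$. We claim that $f^n(Y)=Z(U)$, so that $n$ simulation steps finish the computation.

Put $Y'=Z(\sigma^{-n}U)\supseteq Y$. By Lemma 8, $f^j(Y')=Z(\sigma^{j-n}U)$ for all $j\ge0$. A walk of length $n$ from $Y'$ repeats a vertex, so at some step $j$ it is at a cyclic vertex $v$. Then $[v]\in\sigma^{j-n}U$. Replace its first $j$ steps by a walk of length $j$ that ends at $v$ and stays inside the component of $v$. The new walk starts in $Y$. Hence $f^n(Y)=f^n(Y')=Z(U)$. ∎

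### The exponent $3/2$

Let $A$ and $B$ be Boolean $a\times a$ matrices. Take cycles $C_1,\dots,C_a,D_1,\dots,D_a$, each a copy of $\mathbb Z/a$. Whenever $A_{ij}=1$, add an edge from vertex $0$ of $C_j$ to vertex $1$ of $D_i$. Let $X$ be given on $C_j$ by row $j$ of $B$, and let it be empty on every $D_i$.

Every set $S_{CD}$ equals $\{0\}$. So by (4), $\Omega(X)\cap D_i$ is row $i$ of the Boolean product $AB$. Here $n=2a^2$ and $m\le3a^2$. Thus an $O(n^{3/2-\varepsilon})$ algorithm for sparse digraphs with all vertices cyclic would multiply Boolean matrices in $O(a^{3-2\varepsilon})$ operations, for $0<\varepsilon\le1/2$.

## 5. The periods

### Proof of Theorem 3

Both sides of the equivalence imply $k\mid N$, so assume this.

Suppose $k$ is a period. By Lemma 9, some antichain $A\subseteq P_k$ has a $\sigma$-orbit of length $k$. Form $W$ by choosing one vertex from each class in $A$. Condition 2 holds because $A$ is an antichain. If $M=\operatorname{lcm}\{p(v):v\in W\}$, then $\sigma^M$ fixes $A$. So $k\mid M$, which is condition 1.

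Conversely, let $W$ be an inclusion-minimal witness. Write $k=\prod_\ell q_\ell$, where $q_\ell$ is the full power of the prime $\ell$ in $k$. Condition 2 passes to subsets, so minimality gives:

$$\text{each }v\in W\text{ has a prime }\ell(v)\mid k\text{ with }q_{\ell(v)}\mid p(v)\text{ and }q_{\ell(v)}\nmid p(u)\text{ for all }u\in W\setminus\{v\}. \tag{5}$$

The primes $\ell(v)$ are distinct, so $|W|\le\omega(k)$. Also, the vertices of $W$ lie in distinct components. Their classes therefore form an antichain of $P_k$ that is fixed by $\sigma^t$ exactly when $\gcd(k,p(v))\mid t$ for every $v\in W$. By condition 1, the lcm of these gcds is $k$. Lemma 9 now gives an orbit of length $k$. ∎

### Proof of Theorem 4

**Forced periods.** Let $k\in\operatorname{Per}(G)$, with a minimal witness $W$. The empty state has period $1$. A prime power $d\mid k$ divides $p(v)$ for some $v\in W$, and then $\{v\}$ is a witness for $d$. This covers the case $\omega(d)\le1$.

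Now let $\omega(k)\ge2$. If $|W|=1$, then $W$ is a witness for every divisor of $k$. If $|W|\ge2$, take $\ell=\ell(v)$ as in (5). For distinct $a,b\in W$, the number $\gcd(k,p(a),p(b))$ is not divisible by $q_\ell$, so it divides $k/\ell$. By Lemma 6, $a\to_{k/\ell}b$ would imply $a\to_kb$, which is false. So $W$ is a witness for $k/\ell$.

In either case $k/\ell$ is a period for at least two primes $\ell$. When $\omega(k)=2$, these are both of the primes dividing $k$. Induction on $k$ now shows that every divisor of $k$ is a period whenever $\omega(k)\le2$.

**Avoiding $d$ for one $k$.** Suppose the pair $(k,d)$ fails the condition of the theorem. If $d\nmid k$, a cycle of length $k$ has period $k$ and does not have period $d$.

Otherwise $d$ is a proper divisor of $k$, with $\omega(d)\ge2$ and $\omega(k)\ge3$. Then there are distinct primes $\ell_1,\ell_2,\ell_3$ with

$$\ell_1\ell_2\mid d,\qquad\ell_3\mid k/d.$$

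Indeed, if $\omega(d)=2$, let $\ell_3$ be a prime factor of $k$ not dividing $d$. If $\omega(d)\ge3$, choose any prime $\ell_3\mid k/d$ and then two other prime factors of $d$.

Put

$$p_1=k/q_{\ell_1},\qquad p_2=k/q_{\ell_2},\qquad g=\gcd(p_1,p_2).$$

Take cycles $C_1=\mathbb Z/p_1$ and $C_2=\mathbb Z/p_2$. For $s=1,\dots,g-1$, add an edge from vertex $0$ of $C_1$ to vertex $1+s$ of $C_2$. Since $q_{\ell_3}\mid g$, we have $g>1$, so the digraph is weakly connected.

A walk from $u\in C_1$ to $v\in C_2$ through the edge indexed by $s$ has length congruent to $v-u-s$ modulo $g$. So the lengths of $u$–$v$ walks take every residue modulo $g$ except $v-u$.

Taking $u=0$ and $v=0$ gives a witness for $k=\operatorname{lcm}(p_1,p_2)$.

On the other hand, $d$ divides neither $p_1$ nor $p_2$. So a witness for $d$ would contain some $u\in C_1$ and some $v\in C_2$. Since $q_{\ell_3}\mid g$ and $q_{\ell_3}\nmid d$, the number $\gcd(d,g)$ is a proper divisor of $g$. At least two residues modulo $g$ are therefore multiples of $\gcd(d,g)$, and one of them is attained by a $u$–$v$ walk. Lemma 6 gives $u\to_dv$, a contradiction. So $d$ is not a period.

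**Avoiding $d$ for a set $K$.** Given digraphs $G_1$ and $G_2$, take their disjoint union and add a vertex $z$ with a loop. Add all edges from $G_1$ to $z$ and from $z$ to $G_2$.

Walks of every length at least $2$ lead from each vertex of an earlier part to each vertex of a later part. So a witness lies within one of the three parts. Walks between two vertices of $G_i$ stay in $G_i$. By Theorem 3, the new digraph has period set $\operatorname{Per}(G_1)\cup\operatorname{Per}(G_2)$. Apply this repeatedly to the examples constructed for the elements of $K$. ∎

For example, $k=30$ and $d=6$ give a network on $25$ vertices with period set $\{1,2,3,5,10,15,30\}$. By Theorem 4, $30$ is the smallest period that does not force all its divisors.

## 6. Proof of Theorem 5

Trying all sets of at most $\omega(k)$ vertices in Theorem 3 gives the upper bound in (d). This can take time $\exp(\Theta(\sqrt{n\log n}))$, which is too slow for (a). To remove a factor $\log n$ from the exponent, we normalize the witness by a rotation and apply the following estimate.

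**Lemma 10.** Let $n\ge3$. For each prime $\ell$ in a finite set, let $y_\ell$ be an integer with $1\le y_\ell\le n$. If $\sum_{\ell>n^{1/3}}\ell\,y_\ell\le6n$, then $\prod_\ell y_\ell\le\exp(O(\rho(n)))$, with an absolute implied constant.

*Proof.* The primes $\ell\le n^{1/3}$ contribute at most $n^{1/3}\ln n=O(\rho(n))$ to $\sum\ln y_\ell$. Put $R=\sqrt{n\ln n}$. For the other primes use

$$\ln y_\ell=\ln\frac{\ell y_\ell}R+\ln\frac R\ell\le\frac{\ell y_\ell}R+\max\Bigl(0,\ln\frac R\ell\Bigr).$$

The first terms sum to at most $6n/R=6\rho(n)$. By Chebyshev's bound $\pi(x)=O(x/\ln x)$ for the prime-counting function, the second terms sum to at most

$$\sum_{\ell\le R}\ln\frac R\ell=\int_2^R\frac{\pi(x)}x\,dx=O\Bigl(\frac R{\ln R}\Bigr)=O(\rho(n)).\qquad∎$$

### The algorithm: part (a)

For each prime $\ell\mid N$ put $n_\ell=\sum_{C:\,\ell\mid p_C}p_C$. Then $\ell\le n_\ell\le n$. A loop number has at most two prime factors exceeding $n^{1/3}$, so

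$$\sum_{\ell>n^{1/3}}n_\ell\le2n. \tag{6}$$

First we count the divisors of $N=\prod\ell^{e_\ell}$. Each $\ell^{e_\ell}$ divides a loop number, so $e_\ell+1\le\ell^{e_\ell}\le n$. For $\ell>n^{1/3}$ we have $e_\ell\le2$, and hence $\ell(e_\ell+1)\le3n_\ell$. By (6) and Lemma 10, $N$ has at most $\exp(O(\rho(n)))$ divisors. They are easily listed, since all prime factors of $N$ are at most $n$.

The number $1$ is always a period. Fix a divisor $k=\prod_{\ell\mid k}q_\ell>1$ of $N$, and compute $P_k$. For each prime $\ell\mid k$ let

$$Y_\ell=\{(C,s)\in P_k:\ q_\ell\mid p_C,\ \ s\equiv0\bmod q_\ell\}.$$

**Claim.** The number $k$ is a period if and only if there is a tuple $(a_\ell)\in\prod_{\ell\mid k}Y_\ell$ whose set of entries is an antichain. Entries may repeat.

Given such a tuple, one vertex from each distinct entry forms a witness. Conversely, take a witness. For each $\ell$, choose the class $(C_\ell,s_\ell)$ of one of its vertices with $q_\ell\mid p_{C_\ell}$. These classes form an antichain. By the Chinese remainder theorem there is a $t$ with $t\equiv-s_\ell\pmod{q_\ell}$ for all $\ell$. Applying the automorphism $\sigma^t$ gives the required tuple. This proves the claim.

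Each $Y_\ell$ is nonempty because $q_\ell\mid N$, and

$$|Y_\ell|=\sum_{C:\,q_\ell\mid p_C}\frac{\gcd(k,p_C)}{q_\ell}\le\frac{n_\ell}\ell .$$

By (6) and Lemma 10, there are at most $\exp(O(\rho(n)))$ tuples. Each is checked in polynomial time. Doing this for every divisor of $N$ proves (a).

### The lower bounds

Encoding constraints by cycles of prime length is an idea that goes back to Stockmeyer and Meyer [14].

Let $\Gamma$ be a bipartite graph with sides $A$ and $B$, whose vertices are coloured $1,\dots,r$. Assume that every colour is used and that no colour occurs on both sides. Let $\ell_i$ be the $i$-th prime. Build a digraph $G(\Gamma)$ as follows.

- Replace each vertex of colour $i$ by a cycle of length $\ell_i$.
- For each edge $xy$ with $x\in A$ and $y\in B$, add one edge from the cycle of $x$ to the cycle of $y$.
- Add one further vertex with a loop, and an edge to it from every cycle.

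This digraph is weakly connected and reduced, and all its vertices are cyclic. It has $N=\ell_1\cdots\ell_r$.

**Lemma 11.** We have $N\in\operatorname{Per}(G(\Gamma))$ if and only if $\Gamma$ has an independent set with one vertex of each colour.

*Proof.* A minimal witness for $N$ consists of one vertex on a cycle of each length $\ell_i$. For vertices on cycles of different prime lengths, Lemma 6 says that $\to_N$ is ordinary reachability. For $x\ne y$, the cycle of $x$ reaches the cycle of $y$ exactly when $x\in A$, $y\in B$ and $xy$ is an edge of $\Gamma$. Now apply Theorem 3. ∎

If each colour is used at most three times, Chebyshev's bounds give

$$n\le1+3\sum_{i\le r}\ell_i=O(r^2\log r),\qquad\text{and hence}\qquad\rho(n)=O(r). \tag{7}$$

**Part (b).** Let $\Gamma$ have no edges and one vertex of each colour. By Theorem 3, all $2^r$ divisors of $N$ are periods. Apply (7).

**Part (c).** ETH and the sparsification lemma [12] imply that 3-SAT has no $2^{o(r)}$-time algorithm, where $r$ is the number of variables plus the number of clauses.

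Given a formula, use one colour for each variable, with two vertices in $A$ for its two truth values. Use one colour for each clause, with one vertex in $B$ for each of its literals. Join a truth value to every literal that it falsifies.

An independent set with all colours is an assignment together with a true literal in each clause. By Lemma 11, the formula is satisfiable exactly when $N$ is a period. By (7), an $\exp(o(\rho(n)))$ algorithm would decide this in time $2^{o(r)}$.

**Part (d).** Deciding whether a simple graph $H$ on $\nu$ vertices has an $s$-clique is W[1]-hard with parameter $s$ [16]. Under ETH it has no $h(s)\nu^{o(s)}$-time algorithm, for any computable $h$ [13].

Let $A$ and $B$ be copies of $\{1,\dots,s\}\times V(H)$. Give $(i,u)\in A$ the colour $i$, and give $(j,v)\in B$ the colour $s+j$. Join these two vertices if

- $i=j$ and $u\ne v$, or
- $i\ne j$ and $uv\notin E(H)$, which includes the case $u=v$.

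An independent set with all colours must choose the same vertex $u_i$ of $H$ for the colours $i$ and $s+i$. The vertices $u_1,\dots,u_s$ must then form a clique. Conversely, every $s$-clique gives such an independent set.

By Lemma 11, $H$ has an $s$-clique exactly when $k=\ell_1\cdots\ell_{2s}$ is a period of $G(\Gamma)$. Here $k$ depends only on $s$, $\omega(k)=2s$, and $n=O(\nu s^2\log s)$. Both hardness statements follow. ∎
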